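\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A Short Proof of the Strong Maximum Principle for PIDEs]{A Short Proof of the Strong Maximum Principle for Nonlinear Parabolic Integro-Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ciomaga's Strong Maximum Principle for semicontinuous viscosity subsolutions of fully nonlinear parabolic integro-differential equations. We add a small Gaussian to the subsolution, write the viscosity inequality at a maximum point of the sum, and let one parameter tend to infinity. No tangent ball, strict supersolution or comparison argument is needed, and one pointwise inequality controls the nonlocal term. The proof also covers L\'evy-It\^o operators and works under a weaker nondegeneracy condition.
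\end{abstract}

\maketitle

\noindent\textbf{Keywords:} strong maximum principle, viscosity solutions, L\'evy operators, degenerate parabolic equations \medskip

\noindent\textbf{AMS Subject Classification:} 35B50, 35R09, 35D40, 35K55

\section{Introduction}

The subject of this note is the Strong Maximum Principle for the equation
\begin{equation}\label{eq}
u_t+F(x,t,Du,D^2u,\mathcal I[x,t,u])=0\quad\hbox{in }\Omega\times(0,T).
\end{equation}
Here $\Omega\subset\R^N$ is open, $u$ is defined on all of $\R^N\times[0,T]$, and $F$ is continuous and nonincreasing in its last two arguments. The nonlocal term is
\begin{equation}\label{op}
\mathcal I[x,t,u]=\int_{\R^N}\big(u(x+z,t)-u(x,t)-Du(x,t)\cdot z\,1_B(z)\big)\,\mu_x(dz),
\end{equation}
where $B$ is the unit ball and the $\mu_x$ are L\'evy measures. Under nondegeneracy and scaling conditions on $F$, recalled below, Ciomaga \cite[Theorems 18 and 22]{C} proved the following.

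\medskip\noindent
SMaxP: \emph{if an upper semicontinuous subsolution of \eqref{eq} reaches its global maximum at $(x_0,t_0)\in\Omega\times(0,T)$, then it is constant in $\Omega_0\times[0,t_0]$, where $\Omega_0$ is the connected component of $x_0$ in $\Omega$.}
\medskip

Uniform ellipticity is not required. The measures may live on a half space, and the equation may diffuse locally in some directions and nonlocally in the others.

The proof in \cite{C} follows the scheme of Hopf \cite{H} and Nirenberg \cite{N}, which was adapted to viscosity solutions of local equations by Bardi and Da Lio \cite{BD} and Da Lio \cite{D}; see also \cite{BG,CLN}. Maxima are propagated horizontally with a barrier on a tangent ellipsoid, and vertically with a second barrier on a paraboloid. Each barrier needs its own nonlocal estimate and its own comparison argument. Goffi \cite{G}, following Il'in, Kalashnikov and Oleinik \cite{IKO}, uses instead one barrier on inclined cylinders. His result concerns continuous subsolutions of local, uniformly parabolic equations, and relies on a reduction to Pucci's operators and on the comparison principle. We know of no proof other than that of \cite{C} in the present generality.

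Our argument is to maximize, over the whole space, the function
\[
u+\gamma^{-2}e^{-\gamma h},\qquad h(x,t)=\tfrac12|x-y|^2+\theta(t),
\]
and to let $\gamma\to\infty$. The maximum points accumulate at a maximum point of $u$. The scaling condition restricts its time coordinate, and nondegeneracy forces its space coordinate to be $y$. The maximum is thus carried to any prescribed nearby point of the past, with a single use of the viscosity inequality.

Several ingredients are borrowed. The Gaussian is Hopf's, the paraboloid $\frac12|x-y|^2+\lambda t$ comes from the vertical step in \cite{N,D,C}, and passing to the limit along penalized maxima is standard in viscosity theory \cite{CIL}. Our nonlocal estimate is a sharper form of \cite[Proposition 8]{C}, with a direct proof. What we add is that proof and the one-parameter argument which replaces both barrier constructions. No result from the literature is used.

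Section \ref{sec:gen} contains the assumptions and the complete proof. Section \ref{sec:LI} treats L\'evy-It\^o operators. Section \ref{sec:ex} gives an equation which satisfies our nondegeneracy condition but not that of \cite{C}.

\section{Strong Maximum Principle for General Nonlocal Operators}\label{sec:gen}

Let $Q$ be either $\Omega\times(0,T)$ or $\Omega\times(0,T]$; the second choice allows a maximum at the final time. We assume throughout:
\begin{itemize}
\item[$(E)$] $F$ is real-valued and continuous on $\Omega\times[0,T]\times\R^N\times\mathbb S^N\times\R$, and $F(x,t,p,X,l)$ is nonincreasing in the symmetric matrix $X$ and in $l$.
\item[$(M)$] There is $C_\mu>0$ with $\int_{\R^N}\min(|z|^2,1)\,\mu_x(dz)\le C_\mu$ for all $x\in\Omega$.
\end{itemize}

\begin{definition}[see \cite{BI,C}]
An upper semicontinuous $u:\R^N\times[0,T]\to\R$ is a \emph{subsolution in $Q$} if, whenever $\phi\in C^2(\R^N\times[0,T])$, $0<\delta<1$ and $u-\phi$ has a global maximum at $(x,t)\in Q$, we have
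\[
\phi_t+F(x,t,D\phi,D^2\phi,l_\delta)\le0\quad\hbox{at }(x,t).
\]
Here $l_\delta$ is the integral $\mathcal I[x,t,\phi]$ in which $\phi(x+z,t)-\phi(x,t)$ is replaced by $u(x+z,t)-u(x,t)$ for $|z|>\delta$.
\end{definition}

If $l_\delta=-\infty$, we read $F$ as its monotone limit. At a global maximum of $u-\phi$, the increments of $u$ do not exceed those of $\phi$. For bounded $\phi$, assumption $(E)$ therefore gives
\begin{equation}\label{visc}
\phi_t+F(x,t,D\phi,D^2\phi,\mathcal I[x,t,\phi])\le0\quad\hbox{at }(x,t).
\end{equation}

\subsection{Local Propagation of Maxima}

For $\bar P=(\bar x,\bar t)$ and $R>0$, let
\[
\mathcal D_R(\bar P)=\{(x,t,p):\ |x-\bar x|\le R,\ |t-\bar t|\le R,\ R/2\le|p|\le R\}.
\]
The nondegeneracy and scaling conditions of \cite{C} are as follows. All the constants they introduce may depend on $\bar P$.
\begin{itemize}
\item[$(N)$] For each $\bar P\in\Omega\times(0,T)$ there are $R_0>0$ and $\eta\in[0,1)$ such that, for $0<R<R_0$ and $c>0$,
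\[
F\Big(x,t,p,I-\gamma p\otimes p,\,C_\mu-c\gamma\int_{\mathcal C_{\eta,\gamma}(p)}|p\cdot z|^2\mu_x(dz)\Big)\to+\infty
\]
as $\gamma\to\infty$, uniformly on $\mathcal D_R(\bar P)$. The domain of integration is the truncated cone $\mathcal C_{\eta,\gamma}(p)=\{z:(1-\eta)|z||p|\le|p\cdot z|\le1/\gamma\}$.
\item[$(S)$] For each $\bar P\in\Omega\times(0,T)$ there are $R_0,\varepsilon_0,\gamma_0>0$ such that
\[
F(x,t,\varepsilon p,\varepsilon(I-\gamma p\otimes p),\varepsilon l)\ge\varepsilon F(x,t,p,I-\gamma p\otimes p,l)
\]
on $\mathcal D_R(\bar P)$, for $0<R<R_0$, $0<\varepsilon<\varepsilon_0$, $\gamma\ge\gamma_0$ and $l\le C_\mu$.
\item[$(S')$] For each $\bar P\in Q$ there are $r,\varepsilon_0>0$ such that
\[
F(x,t,\varepsilon p,\varepsilon I,\varepsilon l)\ge\varepsilon F(x,t,p,I,l)
\]
for $(x,t)\in Q$ within distance $r$ of $\bar P$, $|p|\le r$, $0<\varepsilon<\varepsilon_0$ and $l\le C_\mu$.
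\end{itemize}
The remaining condition $(N')$ of \cite{C} asks that $\lambda+F(\bar x,\bar t,0,I,C_\mu)>0$ for some $\lambda>0$, which is always true.

We shall not need the cones. Define
\begin{equation}\label{ell}
\ell_\gamma(x,p)=C_\mu-\frac\gamma4\int_{\{|p\cdot z|\le1/\gamma\}}|p\cdot z|^2\,\mu_x(dz).
\end{equation}
By $(E)$, condition $(N)$ with $c=1/4$ implies:
\begin{itemize}
\item[$(N_0)$] For each $\bar P\in\Omega\times(0,T)$ and all small $R>0$, we have $F(x,t,p,I-\gamma p\otimes p,\ell_\gamma(x,p))\to+\infty$ as $\gamma\to\infty$, uniformly on $\mathcal D_R(\bar P)$.
\end{itemize}

\begin{theorem}\label{th:local}
Assume $(E)$, $(M)$, $(N_0)$, $(S)$ and $(S')$. Let $u$ be a subsolution in $Q$ with a global maximum at $P_0=(x_0,t_0)\in Q$. Then $u(y,s)=u(P_0)$ for all $(y,s)$ near $P_0$ with $s\le t_0$.
\end{theorem}

\begin{proof}
Subtracting a constant, we assume $u\le u(P_0)=0$. The set $Z=\{u=0\}$ is closed, so it suffices to consider $s<t_0$.
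\smallskip

1. \emph{Choice of $h$.} Take $r$ from $(S')$ at $P_0$, so small that the closed ball $U$ of $\R^N\times[0,T]$ with center $P_0$ and radius $r$ lies in $Q$. By continuity, there is $\lambda>0$ such that
\begin{equation}\label{lambda}
\lambda+F(x,t,p,I,C_\mu)>0\quad\hbox{for }(x,t)\in U,\ |p|\le r.
\end{equation}
Put $m=\frac12|x_0-y|^2+\lambda(t_0-s)$ and
\[
K=\{(x,t)\in\R^N\times[0,T]:\ |x-y|^2\le2m,\ s\le t\le s+m/\lambda\}.
\]
For $(y,s)$ close enough to $P_0$ we have $2m\le r^2$ and $K\subset U$.

Suppose that $u(y,s)<0$ at such a point. By upper semicontinuity, $u(y,\cdot)<0$ on $[s,s']$ for some $s'\in(s,t_0)$. Choose any smooth $\theta\ge0$ with
\[
\theta>m\ \hbox{ on }[0,s],\qquad\theta(t)=\lambda(t-s)\ \hbox{ on }[s',T],
\]
and let $h(x,t)=\frac12|x-y|^2+\theta(t)$. Then $h(P_0)=m$ and $\{h\le m\}\subset K$.
\smallskip

2. \emph{Maximization.} For $\gamma\ge2$ let $v=-\gamma^{-2}e^{-\gamma h}$. The function $u-v$ equals $\gamma^{-2}e^{-\gamma m}$ at $P_0$, and is smaller than this outside the compact set $\{h\le m\}$. It therefore has a global maximum at a point $(x,t)$ of that set, depending on $\gamma$, and $u(x,t)>v(x,t)\ge-\gamma^{-2}$. Along a sequence $\gamma\to\infty$, by upper semicontinuity,
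\[
(x,t)\to\bar P=(\bar x,\bar t)\in Z\cap\{h\le m\}.
\]
Write $p=x-y$ and $\varepsilon=\gamma^{-1}e^{-\gamma h(x,t)}\le1/\gamma$. At $(x,t)$ we have
\[
v_t=\varepsilon\theta'(t),\qquad Dv=\varepsilon p,\qquad D^2v=\varepsilon(I-\gamma p\otimes p),
\]
and Proposition \ref{prop:est} below shows that $\mathcal I[x,t,v]\le\varepsilon\ell_\gamma(x,p)$. By \eqref{visc} and $(E)$,
\begin{equation}\label{key}
\varepsilon\theta'(t)+F\big(x,t,\varepsilon p,\varepsilon(I-\gamma p\otimes p),\varepsilon\ell_\gamma(x,p)\big)\le0.
\end{equation}

3. \emph{The time coordinate of $\bar P$.} The last two arguments of $F$ in \eqref{key} are at most $\varepsilon I$ and $\varepsilon C_\mu$. For large $\gamma$, conditions $(E)$ and $(S')$ thus give
\[
\theta'(t)+F(x,t,p,I,C_\mu)\le0.
\]
By \eqref{lambda}, $\theta'(t)<\lambda$, so $t<s'$. Hence $s\le\bar t\le s'<T$. Since $u(\bar P)=0$ and $u(y,\cdot)<0$ on $[s,s']$, it follows that $\bar x\ne y$.
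\smallskip

4. \emph{The space coordinate of $\bar P$.} We show that $\bar x\ne y$ is impossible. Fix $0<R<|\bar x-y|$ small enough for $(N_0)$ and $(S)$ at $\bar P$, and set
\[
\kappa=\frac{3R}{4|\bar x-y|}<1,\qquad q=\kappa p,\qquad\Gamma=\gamma/\kappa.
\]
Then $(x,t,q)\in\mathcal D_R(\bar P)$ for large $\gamma$. Since $\Gamma q=\gamma p$ and $\kappa<1$,
\[
\kappa(I-\gamma p\otimes p)\le I-\Gamma q\otimes q,\qquad\kappa\,\ell_\gamma(x,p)\le\ell_\Gamma(x,q).
\]
Insert these bounds in \eqref{key}, using $(E)$, and apply $(S)$ with the factor $\varepsilon/\kappa$, which tends to $0$. For large $\gamma$ we obtain
\[
\kappa\theta'(t)+F\big(x,t,q,I-\Gamma q\otimes q,\ell_\Gamma(x,q)\big)\le0.
\]
The first term is bounded, while the second tends to $+\infty$ by $(N_0)$. This contradiction proves that $u(y,s)=0$.
\end{proof}

It remains to prove the estimate used in Step 2. We keep the notation $v$, $p$, $\varepsilon$ of that step.

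\begin{prop}\label{prop:est}
If $(M)$ holds and $\gamma\ge2$, then $\mathcal I[x,t,v]\le\varepsilon\,\ell_\gamma(x,p)$.
\end{prop}

\begin{proof}
Put $a=\gamma\,p\cdot z$ and $b=\gamma|z|^2/2$. The integrand of $\mathcal I[x,t,v]$ is $\varepsilon/\gamma$ times the left side of
\begin{equation}\label{pointwise}
1-e^{-a-b}-a\,1_B(z)\le 2b\,1_B(z)+\gamma\,1_{B^c}(z)-\frac{a^2}4\,1_{\{|a|\le1\}}.
\end{equation}
By $(M)$, the integral of the right side is at most $\gamma\ell_\gamma(x,p)$, so we only have to check \eqref{pointwise}. For $z\notin B$, the left side is at most $1\le\gamma-\frac14$. For $z\in B$ we use $e^\xi\ge1+\xi$. If $|a|>1$, the bound $e^{-a-b}\ge1-a-b$ suffices. If $|a|\le1$, then
\[
e^{-a-b}\ge\Big(1-\frac a2\Big)e^{-a/2-b}\ge\Big(1-\frac a2\Big)\Big(1-\frac a2-b\Big)\ge1-a+\frac{a^2}4-2b.\qedhere
\]
\end{proof}

\subsection{Strong Maximum Principle}

\begin{theorem}[Strong Maximum Principle]\label{th:main}
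Assume $(E)$, $(M)$, $(S)$, $(S')$, and either $(N)$ or the weaker $(N_0)$. Let $u$ be a subsolution in $Q$ with a global maximum at $P_0=(x_0,t_0)\in Q$. Then $u$ is constant in $\Omega_0\times[0,t_0]$, where $\Omega_0$ is the connected component of $x_0$ in $\Omega$.
\end{theorem}

\begin{proof}
Theorem \ref{th:local} applies at each point of $Z\cap Q$, where $Z$ is the closed set $\{u=u(P_0)\}$. The set $\{t\in[0,t_0]:(x_0,t)\in Z\}$ is closed, contains $t_0$, and contains a left neighborhood of each of its positive elements. It is therefore $[0,t_0]$. For $0<t\le t_0$, the set $\{x\in\Omega_0:(x,t)\in Z\}$ is then nonempty, open and closed in $\Omega_0$, so it equals $\Omega_0$. Taking the closure gives $t=0$.
\end{proof}

This completes the proof of SMaxP. The rest of the note consists of complements.

\begin{remark}
The conclusion of \cite[Theorem 18]{C} is that $u$ is constant on the set $S(P_0)$ of points joined to $P_0$ by a curve in $\Omega\times(0,T]$. As in the proof given there, time must be nondecreasing along the curve towards $P_0$: consider the subsolution $-(t-t_0)_+$ of the heat equation. Thus $S(P_0)=\Omega_0\times(0,t_0]$.
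\end{remark}

\begin{remark}
When $t_0=T$, some condition at the final time is necessary, because the indicator function of $\{P_0\}$ is a subsolution of the heat equation in $\Omega\times(0,T)$. Theorem \ref{th:main} asks for the viscosity inequality up to $T$. One may ask instead that $u(P_0)=\limsup_{(x,t)\to P_0,\,t<T}u(x,t)$, as holds for continuous $u$, keeping $(S')$ at $P_0$. To see this, double $m$ in Step 1. In Step 2, pick $(x',t')$ with $t'<T$ at which $u-v>\gamma^{-2}e^{-\gamma m}$, and add $(t-t')_+^3/(T-t')^3$ to $v$. The maximum is now reached in $\{h\le m,\ t<T\}$. The new term is nonnegative, nondecreasing and independent of $x$, so \eqref{key} and the rest of the proof remain valid.
\end{remark}

\subsection{Horizontal and Vertical Propagation}

The two partial results \cite[Theorems 7 and 12]{C}, each of which uses only some of the assumptions, follow from the same steps.

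\begin{corollary}\label{cor}
Assume $(E)$ and $(M)$, and let $u$ be a subsolution in $Q$ with a global maximum at $P_0=(x_0,t_0)\in Q$.
\begin{itemize}
\item[(a)] If $(N_0)$ and $(S)$ hold and $t_0<T$, then $u$ is constant in $\Omega_0\times\{t_0\}$.
\item[(b)] If $(S')$ holds, then every neighborhood of $P_0$ contains a global maximum point of $u$ with $t<t_0$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Take $y$ near $x_0$, $\theta(t)=A(t-t_0)^2$ and $m=\frac12|x_0-y|^2$. For large $A$ we have $\{h\le m\}\subset\Omega\times(0,T)$. Steps 2 and 4 give a point $(y,\bar t)\in Z$ with $A(\bar t-t_0)^2\le m$. Letting $A\to\infty$ yields $(y,t_0)\in Z$, and we conclude by connectedness.

(b) Define $h$ as in Step 1, with $y=x_0$ and any $s'\in(s,t_0)$. Steps 2 and 3 give $\bar P\in Z\cap K$ with $\bar t\le s'$, and $K$ shrinks to $P_0$ as $s\uparrow t_0$.
\end{proof}

\begin{remark}
A different criterion in \cite{C}, going back to Coville \cite{Co}, replaces $(N)$ and $(S)$ by the condition that $F(x,t,0,0,l)\le0$ forces $l\ge0$. Testing with a constant, as in \cite[Theorem 2]{C}, shows that $(x+\operatorname{supp}\mu_x)\times\{t\}\subset Z$ whenever $(x,t)\in Z\cap Q$. Suppose that iterating this inside $\Omega$ reaches a dense subset of $\Omega$ from every starting point. Then $Z\cap Q$ consists of whole time slices, and under $(S')$ it contains $\Omega\times(0,t_0]$. Otherwise Corollary \ref{cor}(b) would fail on the first slice of $Z$ above a missing one.

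Some covering condition has to be added to the statement of \cite[Theorem 19]{C}. If $\mu$ is carried by the second axis of $\R^2$, then $u=-(x_1-t+t_0)^2$ solves $u_t+u_{x_1}-\mathcal I[u]=0$ and is maximal at $(0,t_0)$, but is not constant on $\{0\}\times[0,t_0]$.
\end{remark}

\section{Strong Maximum Principle in the L\'evy-It\^o Case}\label{sec:LI}

Now replace $\mathcal I$, in \eqref{eq} and in the definition of subsolution, by
\[
\mathcal J[x,t,u]=\int_{\R^N}\big(u(x+j(x,z),t)-u(x,t)-Du(x,t)\cdot j(x,z)1_B(z)\big)\,\mu(dz).
\]
As in \cite{C}, assumption $(M)$ becomes
\begin{itemize}
\item[$(M_{LI})$] $\int_B|j(x,z)|^2\mu(dz)+\mu(B^c)\le C_\mu$ for all $x\in\Omega$.
\end{itemize}
In $(N)$ and in \eqref{ell}, replace $\mu_x$ by $\mu$, and replace $z$ by $j(x,z)$ in the integrands and in the inequalities defining the domains. Call the resulting conditions $(N_{LI})$ and $(N_{0,LI})$. The first is the assumption of \cite{C}, and it implies the second.

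\begin{theorem}
Theorems \ref{th:local} and \ref{th:main} and Corollary \ref{cor} hold for $\mathcal J$, with $(M_{LI})$, $(N_{LI})$, $(N_{0,LI})$ in place of $(M)$, $(N)$, $(N_0)$.
\end{theorem}

\begin{proof}
The proof of \eqref{pointwise} is valid for all $a\in\R$ and $b\ge0$. Take $a=\gamma\,p\cdot j(x,z)$ and $b=\gamma|j(x,z)|^2/2$ and integrate against $\mu$. This gives $\mathcal J[x,t,v]\le\varepsilon\ell_\gamma(x,p)$, and nothing else changes.
\end{proof}

\section{An Example}\label{sec:ex}

Condition $(N_0)$ is strictly weaker than $(N)$. Let $1<k<\beta<2$, and let $\mu$ be the image of the measure $|\sigma|^{-1-\beta}d\sigma$ on $(-\frac12,\frac12)$ under the map $\sigma\mapsto(\sigma,|\sigma|^k)$. The equation
\[
u_t-\mathcal I[x,t,u]=0\quad\hbox{in }\R^2\times(0,T)
\]
satisfies $(E)$, $(M)$, $(S)$ and $(S')$. The curve carrying $\mu$ is tangent to the first axis. For $p=(0,R)$ and any $\eta<1$, the cone $\mathcal C_{\eta,\gamma}(p)$ therefore has no mass when $\gamma$ is large, so $(N)$ fails. Iterated translations of the support do not help, since they stay in a half plane.

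To check $(N_0)$, let $R/2\le|p|\le R$. On one of the two branches of the curve we have $|p\cdot z|=f(|\sigma|)$, where $f(\sigma)=|p_1|\sigma+|p_2|\sigma^k$. On $(0,1)$ this function is increasing, with $f(\sigma)\ge R\sigma^k/2$ and $f(\sigma/2)\ge f(\sigma)/4$. For large $\gamma$, the solution of $f(\rho)=1/\gamma$ satisfies $\rho\le(R\gamma/2)^{-1/k}<\frac12$. Keeping only $\rho/2\le|\sigma|\le\rho$ on that branch, we get
\[
\gamma\int_{\{|p\cdot z|\le1/\gamma\}}|p\cdot z|^2\mu(dz)\ \ge\ \frac{\rho^{-\beta}}{32\gamma}\ \ge\ \frac{(R/2)^{\beta/k}}{32}\,\gamma^{\beta/k-1}\ \to\ \infty.
\]
Thus $(N_0)$ holds and Theorem \ref{th:main} applies.

\end{document}
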